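# Two-loop axionic corrections to the massive photon propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static potential of axion-Proca electrodynamics, the effective theory of an axionic superconductor, is known at one loop. We compute it at two loops, with full dependence on the axion mass $m$ and the photon mass $M$, and obtain the London length to the same order. Only one new constant enters. For $m>2M$ the two-loop term dominates at large distance, and for a heavy axion it replaces the exponentially small shift of the London length by a power law. At short distance it shows where the one-loop formula ceases to be reliable.

## I. Introduction

The axion was introduced to explain the absence of CP violation in the strong interaction [1]. Its coupling $g\theta\tilde FF$ to the electromagnetic field defines axion electrodynamics [2], and the same coupling appears in the response of topological insulators, semimetals and superconductors [3]. When $\theta$ is dynamical, a photon can turn virtually into a photon and an axion. This changes the force between static charges.

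Villalba-Chávez, Golub and Müller [4] computed the change at one loop for a massless photon. Chrispim, Bruni and Guimaraes [5] did so for the massive photon of an axionic superconductor. They obtained the order $g^2$ corrections to the Yukawa potential and to the London length. Later studies of the Meissner state of Weyl superconductors [6] treat the axion term as a fixed background. To our knowledge, the potential has not been computed beyond order $g^2$ for either a massive or a massless photon.

Here we compute the order $g^4$. The main result is Eqs. (20) and (21), which give the two-loop potential as integrals of explicit elementary functions. It has three consequences.

1. For $m>2M$, the relative correction to the Yukawa potential decays as $e^{-2Mr}/r^5$, more slowly than the one-loop $e^{-mr}$. For a massless photon it decays as $r^{-8}$.
2. For $m\gg M$, the relative shift of the London length is of order $g^4M^8/m^4$, whereas the one-loop shift is exponentially small.
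3. At the shortest distances considered in [5], the two-loop term exceeds the one-loop term.

We use the dispersive method of Källén and Sabry [7], together with the standard unitarity relations [8] and continuation in a particle mass [9]. The link between thresholds and long-range forces is reviewed in [10], and an analogous low-lying three-boson cut is known in heavy-quark vacuum polarization [11].

Section II recalls the model and Section III identifies its counterterms. Section IV derives the two-loop spectral density and Section V the potential. Section VI treats the limiting cases and the London length, and Section VII concludes. The appendices contain the analyticity arguments, two integrals and two checks.

## II. The superconducting model

In [5], charged chiral condensates in a Dirac semimetal give the photon a mass, and their relative phase acts as an axion. We start from the resulting Lagrangian, with metric $(+,-,-,-)$ and a conserved external current $j_\mu$:

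$$
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12M^2A^2+\frac12(\partial\theta)^2-\frac12m^2\theta^2+\frac g4\theta\tilde F_{\mu\nu}F^{\mu\nu}-j\cdot A. \tag{1}
$$

The potential between static charges $\pm e$ is defined by linear response to $j_\mu$, so the photon propagator determines it. We write

$$
V(r)=-\frac{e^2}{4\pi}\frac{e^{-Mr}}{r}\,\delta P(r),\qquad \delta P=1+\xi P_1+\xi^2P_2+O(g^6),\qquad \xi=\frac{g^2}{16\pi^2}. \tag{2}
$$

The function $P_1$ is the result of [5]. Our aim is $P_2$.

## III. Axion-Proca electrodynamics at order $g^4$

Up to an irrelevant overall sign, the vertex for a photon entering with momentum $k$ and leaving with momentum $k'$ is $igK(k,k')$, where

$$
K^{\mu\nu}(k,k')=\epsilon^{\mu\nu\alpha\beta}k_\alpha k'_\beta. \tag{3}
$$

It is transverse to both momenta. The terms $k_\mu k_\nu/M^2$ therefore drop out of all propagators and polarization sums.

As in [4,5], we regard $1/g$ as the only ultraviolet scale. In a one-particle-irreducible loop graph, each vertex has at most one external leg. By (3), an external photon enters only through $F_{\mu\nu}$ and an external axion only through $\partial_\mu\theta$. All counterterms are therefore built from these two objects. For the axion legs this observation is due to [12].

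In particular, the operators $A^4$, $A^2F^2$, $\theta^2A^2$ and $\theta^2F^2$ are never required. They were allowed in [5], where they drop out of the one-loop potential. We set them to zero, which is consistent to all orders.

A graph with $n$ legs and $L$ loops is of order $g^{n+2L-2}$. Three kinds of counterterm can thus contribute at order $g^4$.

- **Two legs.** We fix the masses and residues of both fields on shell. The higher-derivative terms add polynomials to the propagator or shift the constant $c$ of Eq. (19).
- **Three legs.** Parity and Lorentz invariance make the $\theta\gamma\gamma$ vertex equal to $K$ times a scalar function. At order $g^3$, its counterterm is linear in the three squared momenta.
- **Four legs.** These start at order $g^4$ and enter only through tadpoles, which are polynomial in the external momentum.

## IV. Photon self-energy

Let $p$ be the photon momentum, $s=p^2$ and $W=\sqrt s$. The transverse propagator has the spectral representation

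$$
D(s)=\frac1{M^2-s}+\int\frac{ds'\,\rho(s')}{s'-s}+\text{polynomial},\qquad \rho=\xi\rho_1+\xi^2\rho_2+O(g^6), \tag{4}
$$

with subtractions understood. The density is fixed by the absorptive part of the self-energy:

$$
\rho(s)=\frac{1}{6\pi(s-M^2)^2}\sum_X\int d\Phi_X\sum_{\rm pol}|\mathcal M(\gamma^*\to X)|^2. \tag{5}
$$

Here $d\Phi_X$ includes the factor for identical particles, and $\mathcal M$ includes self-energy insertions on the virtual photon. Insertions on the final particles vanish in the on-shell scheme.

The symmetry $A\to-A$ requires an odd number of photons in $X$. Through order $g^4$, the possible states are therefore $\gamma\theta$, $\gamma\theta\theta$ and $\gamma\gamma\gamma$. In this section we take $m<2M$, so that the axion is stable.

### A. Vertex algebra

A two-loop self-energy involves only three independent momenta. On a cut, they lie in a hyperplane with a unit spacelike normal $n$. The tensor $K$ vanishes when both its indices lie in this hyperplane, so

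$$
K^{\mu\nu}(k,k')=n^\mu w^\nu-w^\mu n^\nu,\qquad w\cdot n=0,
$$

where $w=w(k,k')$ is bilinear and antisymmetric. Multiplying two such matrices gives

$$
(K_1K_2)^{\mu\nu}=w_1^\mu w_2^\nu-(w_1\cdot w_2)\,n^\mu n^\nu .
$$

Hence $\operatorname{tr}K_1K_2=2w_1\cdot w_2$. Comparison with the contraction of two $\epsilon$ tensors yields

$$
w(k,k')\cdot w(q,q')=(k\cdot q)(k'\cdot q')-(k\cdot q')(k'\cdot q). \tag{6}
$$

The same product formula gives

$$
\operatorname{tr}K_1K_2K_3K_4=(w_1\cdot w_2)(w_3\cdot w_4)+(w_2\cdot w_3)(w_4\cdot w_1). \tag{7}
$$

These two identities evaluate every polarization sum below.

### B. Two-particle cut

In the rest frame of $p$, the final photon and axion have momentum $\kappa$ and energies $E$ and $\omega$, given by

$$
\kappa^2=\frac{[s-(M+m)^2][s-(M-m)^2]}{4s},\qquad E=\sqrt{\kappa^2+M^2},\qquad \omega=\sqrt{\kappa^2+m^2}.
$$

The amplitude is $g\mathcal F(s)K(p,k)$, with form factor $\mathcal F=1+\xi\mathcal F_1+O(g^4)$. Its square summed over polarizations is $2g^2s\kappa^2|\mathcal F|^2$, and the phase space is $\kappa/4\pi W$. This cut therefore contributes $\xi\rho_1|\mathcal F|^2$ to $\rho$, where

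$$
\rho_1(s)=\frac{4W\kappa^3}{3(s-M^2)^2}. \tag{8}
$$

This is the density that gives the potential of [5].

To find $\mathcal F_1$ we need the tree amplitude for $\gamma(k)\theta\to\gamma(k')\theta$ at total momentum $p$:

$$
T=g^2\left[\frac{K(k,p)K(p,k')}{s-M^2}+\frac{K(k,l)K(l,k')}{l^2-M^2}\right],\qquad l=k+k'-p. \tag{9}
$$

Unitarity gives

$$
2\xi\operatorname{Im}\mathcal F_1\;K(p,k')=-\int d\Phi_2\,K(p,k)\,T, \tag{10}
$$

where the minus sign comes from the polarization sum. We multiply by $K(k',p)$ and take the trace. The left side becomes $4s\kappa^2\xi\operatorname{Im}\mathcal F_1$.

Let $z$ be the cosine of the scattering angle. By (7), the numerator of the first term of (9) gives the trace $s^2\kappa^4(1+z^2)$. For the second term, take $w_1=w(p,k)$, $w_2=w(k,l)$, $w_3=w(l,k')$ and $w_4=w(k',p)$. Equation (6) gives

$$
\begin{aligned}
w_1\cdot w_2&=w_3\cdot w_4=-W\kappa^2(\omega+Ez),\qquad w_4\cdot w_1=s\kappa^2z,\\
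w_2\cdot w_3&=\kappa^2\left[(E^2+\omega^2)z+2E\omega+\kappa^2(1-z^2)\right].
\end{aligned} \tag{11}
$$

The trace is $s\kappa^4N(z)$, and $M^2-l^2=2\kappa^2(z+\zeta)$, where

$$
N(z)=\omega^2+4E\omega z+(2E^2+\omega^2)z^2+\kappa^2z(1-z^2),\qquad \zeta=1+\frac{M^2-(E-\omega)^2}{2\kappa^2}. \tag{12}
$$

For $m<2M$ we have $\zeta>1$, so the angular integral is regular. Thus $\operatorname{Im}\mathcal F_1=\pi\sigma$, with

$$
\sigma(s)=\frac{\kappa^3}{W}\left[J(s)-\frac{4s}{3(s-M^2)}\right],\qquad J=\frac1{4\kappa^2}\int_{-1}^1\frac{N(z)\,dz}{z+\zeta}. \tag{13}
$$

Polynomial division gives

$$
J=\frac1{4\kappa^2}\left[N(-\zeta)\ln\frac{\zeta+1}{\zeta-1}+8E\omega+\frac43\kappa^2-2(2E^2+\omega^2)\zeta-2\kappa^2\zeta^2\right]. \tag{14}
$$

The second term of $\sigma$ equals $-(s-M^2)\rho_1$, as it must for a self-energy insertion.

### C. Three-particle cuts

Let the final momenta be $k_i$, with masses $m_i$ and polarizations $\varepsilon_i$. Set $s_i=(p-k_i)^2$, so that $\sum_is_i=s+\sum_im_i^2$. Define

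$$
\nu_1=k_2\cdot k_3=\tfrac12(s_1-m_2^2-m_3^2),\qquad b_1=w(k_2,k_3),\qquad a_1=w(p,k_1),
$$

and their cyclic permutations. Bilinearity and (6) give, again cyclically,

$$
a_1=b_2-b_3,\qquad b_1^2=m_2^2m_3^2-\nu_1^2,\qquad b_1\cdot b_2=\nu_1\nu_2-m_3^2\nu_3. \tag{15}
$$

For $\gamma\theta\theta$, take $m_1=m_2=m$ and $m_3=M$. The two orders of emission give the amplitude

$$
-g^2\left[\frac{K(p,k_1)K(k_2,k_3)}{s_1-M^2}-\frac{K(p,k_2)K(k_3,k_1)}{s_2-M^2}\right].
$$

Writing $\sum_{\rm pol}|\mathcal M|^2=g^4S$ and using (7), we find

$$
S_{\gamma\theta\theta}=\sum_{i,j=1}^2(-1)^{i+j}\,\frac{(a_i\cdot b_i)(a_j\cdot b_j)+(a_i\cdot a_j)(b_i\cdot b_j)}{(s_i-M^2)(s_j-M^2)}. \tag{16}
$$

For $\gamma\gamma\gamma$, all $m_i=M$. With $\varepsilon$ the polarization of the virtual photon, the amplitude is

$$
g^2\,\frac{[\varepsilon K(p,k_1)\varepsilon_1]\,[\varepsilon_2K(k_2,k_3)\varepsilon_3]}{s_1-m^2}+\text{cyclic}.
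$$

The square of each term factorizes into two traces. The interference of the first two terms has numerator $-\operatorname{tr}[K(p,k_1)K(k_3,k_1)K(k_2,k_3)K(p,k_2)]$, where the sign comes from transposing three antisymmetric matrices. Therefore

$$
S_{\gamma\gamma\gamma}=\sum_i\frac{4a_i^2b_i^2}{(s_i-m^2)^2}-\sum_{i\ne j}\frac{(a_i\cdot b_j)(a_j\cdot b_i)+(a_i\cdot a_j)(b_i\cdot b_j)}{(s_i-m^2)(s_j-m^2)}. \tag{17}
$$

The phase space is $ds_1ds_2/(128\pi^3s)$, divided by $2!$ or $3!$. Equation (5) then gives

$$
\rho_{\gamma\theta\theta}=\frac{\int ds_1ds_2\,S_{\gamma\theta\theta}}{6s(s-M^2)^2},\qquad
\rho_{\gamma\gamma\gamma}=\frac{\int ds_1ds_2\,S_{\gamma\gamma\gamma}}{18s(s-M^2)^2}. \tag{18}
$$

The integration region is $\nu_1\ge m_2m_3$ (and cyclic) with $\det(k_i\cdot k_j)\ge0$. The thresholds are $W=M+2m$ and $W=3M$.

### D. Renormalization

Appendix A1 shows that the only singularity of $\mathcal F_1$ is the cut $s\ge(M+m)^2$. By power counting, $\mathcal F_1$ grows at most as $s$ times logarithms, so two subtractions suffice. They correspond to the counterterms of Section III, which add a linear function of $s$ once the final particles are on shell.

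We define $g$ by $\mathcal F(M^2)=1$, and a dimensionless constant $c$ by $\mathcal F'(M^2)=\xi c$. On the cut, the real part of $\mathcal F_1$ is then

$$
R(s)=c\,(s-M^2)+(s-M^2)^2\;\mathrm{PV}\!\!\int_{(M+m)^2}^\infty\frac{\sigma(s')\,ds'}{(s'-M^2)^2(s'-s)}. \tag{19}
$$

The constant $c$ absorbs a divergence, so it must be measured or matched to a microscopic theory. Adding the three cuts gives the complete two-loop density:

$$
\boxed{\rho_2(s)=2\rho_1(s)R(s)+\rho_{\gamma\theta\theta}(s)+\rho_{\gamma\gamma\gamma}(s).} \tag{20}
$$

## V. Potential

The potential is the three-dimensional Fourier transform of $-e^2D(-\mathbf p^2)$. Polynomials in (4) contribute only at $r=0$, and each $1/(s'+\mathbf p^2)$ gives a Yukawa potential. For $r>0$,

$$
\boxed{P_n(r)=\int ds\,\rho_n(s)\,e^{-(\sqrt s-M)r},\qquad n=1,2.} \tag{21}
$$

This holds for $0\le m<2M$. The dependence on the new constant is explicit: $P_2$ contains the term $2c\,(P_1''-2MP_1')$.

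For $m>2M$ the axion can decay, and its renormalization conditions and those on $\mathcal F$ are imposed on real parts. Appendix A2 shows that $P_2$ is then the real part of the same expression, continued to $m^2-i0$. In this case, below $s=(M+m)^2$, only the three-photon cut exists and its denominators do not vanish. Hence

$$
\rho_2(s)=\rho_{\gamma\gamma\gamma}(s)\qquad\text{for } 9M^2<s<(M+m)^2. \tag{22}
$$

## VI. Analysis of the results

### A. Asymptotic approximations

#### 1. Small axion mass

Let $m=0$ and $x=s/M^2$. Then $\rho_1=(x-1)/6x$ and $\zeta=(x+1)/(x-1)$. Equations (13) and (14) reduce to $\sigma=-M^2d(x)/8$, where

$$
d(x)=x+\frac{10}3+\frac{13}{3x}-\frac2{3x^2}-\frac{2(x+3)}{x-1}\ln x.
$$

The form factor is $\mathcal F_1=c(s-M^2)+M^2f(x)/8$, with

$$
f(x)=d(x)\ln(1-x)-\frac{2(x+3)}{x-1}\operatorname{Li}_2(1-x)-8-\frac{2(x-1)^2}{3x}. \tag{23}
$$

To verify this, note first that the identity $\ln x\ln(1-x)+\operatorname{Li}_2(1-x)=\pi^2/6-\operatorname{Li}_2(x)$ removes the cut at negative $x$. The pole at $x=0$ also cancels. For $x>1$ we have $\operatorname{Im}f=-\pi d$. Finally, $f$ grows as $x\ln x$ and $f(1)=f'(1)=0$. These properties determine $f$ uniquely.

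The two-axion cut is integrated in Appendix B1:

$$
\begin{aligned}
\rho_{\gamma\theta\theta}=\frac{M^2}{192\,x(x-1)^2}\Big[&x^4+24x^3+24x^2-88x+39-12x(2x^2+3x-2)\ln x\\
&-8(x-1)^2(x+3)\operatorname{Li}_2(1-x)\Big].
\end{aligned} \tag{24}
$$

Thus $\rho_2$ is known in closed form below $9M^2$, which fixes all power corrections at large distance. For small $\tau=x-1$,

$$
\operatorname{Re}f\simeq\tau^2\left(\tfrac23\ln\tau-\tfrac5{18}\right),\qquad \rho_{\gamma\theta\theta}\simeq\frac{M^2\tau^3}{540}.
$$

The part of $\rho_2$ independent of $c$ is therefore $M^2\tau^3(\ln\tau-7/20)/36$ at leading order. For $Mr\gg1$, Eq. (21) gives

$$
P_2=\frac{16cM}{3r^3}-\frac{8}{3r^4}\left[\ln\frac{Mr}2+\gamma_E-\frac{89}{60}\right]+O\!\left(\frac{\ln Mr}{Mr^5}\right). \tag{25}
$$

The leading one-loop tail $P_1\simeq2/(3r^2)$ is thus unchanged at two loops.

#### 2. Large axion mass

At large $r$, the lowest threshold dominates (21). For $m,M>0$, Eq. (8) gives

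$$
P_1\simeq\frac{4\sqrt{2\pi}\,M^{3/2}(M+m)^{1/2}}{m^{1/2}(m+2M)^2}\,\frac{e^{-mr}}{r^{5/2}}. \tag{26}
$$

If $m<2M$, both three-particle thresholds lie higher. The second loop then only multiplies this tail by $1+2\xi R\big((M+m)^2\big)$.

If $m>2M$, the three-photon threshold is the lowest. Its expansion, derived in Appendix B2, gives

$$
\delta P-1\simeq\frac{\sqrt3\,g^4M^3}{64\pi^3(m^2-4M^2)^2}\,\frac{e^{-2Mr}}{r^5}\qquad(r\to\infty). \tag{27}
$$

This term is independent of $c$. At sufficiently large distance it exceeds the one-loop term, however small $g$ is.

#### 3. Massless photon

The derivation of (17), (18) and (22) also holds for $M=0$. In that case (15) reduces (17) to

$$
S_{\gamma\gamma\gamma}=\frac14\sum_i\frac{s_i^2(s-s_i)^2}{(s_i-m^2)^2}+\frac14\sum_{i<j}\frac{s_i^2s_j^2}{(s_i-m^2)(s_j-m^2)}. \tag{28}
$$

The integration region is a triangle of area $s^2/2$. On it, the averages of $s_1^2(s-s_1)^2$ and $s_1^2s_2^2$ are $s^4/30$ and $s^4/90$. For $s\ll m^2$ this gives $\rho_2\simeq s^3/(1080m^4)$, and hence

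$$
\delta P-1\simeq\frac{7g^4}{192\pi^4m^4r^8}\qquad(r\to\infty). \tag{29}
$$

The axionic correction to Coulomb's law, which decays exponentially at one loop [4], therefore has an $r^{-9}$ tail.

#### 4. Short distances

Let $m<2M$ and $s\to\infty$. Equation (14) gives $J\to1/3$, so that $\sigma=-s/8+O(\ln s)$. It follows that

$$
R=\frac s8\ln\frac s{\mu^2}+o(s),
$$

where the scale $\mu$ is fixed by (19). For $m=0$, Eq. (23) gives $\mu=Me^{1/3-4c}$.

The diagonal terms of (16) and (17) are bounded by a constant times $s^2$, and they bound the interference terms by the Cauchy–Schwarz inequality. We may therefore take the massless limit under the integrals. Equation (16) becomes $[(s-2s_3)^2+s_3^2]/8$, whose average is $s^2/16$. The average of (28) becomes $7s^2/16$. Hence

$$
\rho_{\gamma\theta\theta}\simeq\frac s{192},\qquad \rho_{\gamma\gamma\gamma}\simeq\frac{7s}{576},\qquad \rho_2=\frac s{24}\left[\ln\frac s{\mu^2}+\frac5{12}\right]+o(s).
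$$

Since $\rho_1\to1/6$, we obtain for $Mr\ll1$

$$
P_1\simeq\frac1{3r^2},\qquad P_2\simeq\frac1{r^4}\left[\ln\frac1{\mu r}-\gamma_E+\frac{49}{24}\right]. \tag{30}
$$

Reference [5] took $\xi P_1<1$ as the condition for perturbation theory. This allows $gM=0.4$ down to $Mr=0.02$. Equation (30) shows that the ratio of the two-loop term to the one-loop term is about $9\xi P_1$ times the bracket, so a stronger condition is needed.

For $gM=0.4$, $m=0$ and $c=0$, Eq. (30) gives a ratio of about 40 at $Mr=0.02$. The ratio falls to one only near $Mr=0.1$, where the one-loop correction is 3–4%. Changing $c$ does not remove the problem, because the bracket changes by $\ln2$ between $Mr=0.02$ and $Mr=0.04$. For every $c$, the ratio has magnitude of about one or more at one of these two points.

### B. Mass relations and London penetration length

Following [5], we define the corrected London length $1/M+\delta r$ as the distance at which $e^{-Mr}\delta P(r)=e^{-1}$. This definition has a direct magnetic meaning. By (4), the field at distance $r$ from a static current sheet in the bulk is proportional to $e^{-Mr}\delta P(r)$.

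Iterating $M\delta r=\ln\delta P(1/M+\delta r)$ gives

$$
M\delta r=\xi P_1+\xi^2\left[P_2-\frac12P_1^2+\frac{P_1P_1'}{M}\right]+O(g^6), \tag{31}
$$

with all functions evaluated at $r=1/M$. The first term is the result of [5]. For a light axion, the second is of relative order $\xi M^2$, which is about $10^{-3}$ for $gM=0.4$.

For $m\gg M$ the ordering changes. Both $P_1$ and the contribution to $P_2$ from $\sqrt s>m/2$ are exponentially small in $m/M$. In the remaining range we use (22) and expand the axion propagators. Through order $g^4$,

$$
M\delta r=C\,\frac{\xi^2M^8}{m^4}\left[1+O\!\left(\frac{M^2}{m^2}\right)\right],\qquad
C=\int_9^\infty\frac{dx\,e^{1-\sqrt x}}{18x(x-1)^2}\int ds_1ds_2\,S_\infty. \tag{32}
$$

Here $S_\infty$ is the polynomial obtained from (17) by setting $M=1$ and $s=x$ and deleting the denominators. It is a nonzero sum of squared amplitudes, so $C>0$. A heavy axion therefore increases the London length by an amount that falls only as $m^{-4}$.

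## VII. Conclusions

We have extended the static potential and the London length of axion-Proca electrodynamics from order $g^2$ to order $g^4$. The only new parameter is the slope $c$ of the $\gamma^*\gamma\theta$ form factor.

For $m>2M$, three-photon states control the large-distance behavior, and the resulting laws (27), (29) and (32) do not depend on $c$. For a light axion, the one-loop tail survives and the one-loop London shift receives a parametrically small correction. However, the large corrections found in [5] near $1$ nm, for a London length of $50$ nm, lie outside the range of the loop expansion.

These are perturbative results for the Lorentz-invariant bulk theory (1) at zero temperature. Applying them to a particular material would require its mode velocities, its boundary conditions and any additional quartic couplings.

## Appendix A: Analyticity

### 1. Absence of anomalous thresholds

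The function $\mathcal F_1$ consists of a self-energy insertion, which has only the normal threshold, and one triangle graph. In the triangle, assign Feynman parameters $\alpha$ and $\beta$ to the axion and photon that meet the virtual photon, and $\eta$ to the exchanged photon. The denominator is

$$
\begin{aligned}
\Delta&=(\alpha+\beta+\eta)\left[\alpha m^2+(\beta+\eta)M^2\right]-\alpha\beta s-\alpha\eta M^2-\beta\eta m^2\\
&=\alpha\beta\left[(M+m)^2-s\right]+\left(\alpha m-\beta M+\tfrac12\eta m\right)^2+\eta(2M-m)\left[\tfrac14\eta(2M+m)+\beta(M+m)\right].
\end{aligned}
$$

For $0<m<2M$, it cannot vanish unless $s$ is real and $s\ge(M+m)^2$. The numerator is polynomial, so there are no other singularities. The limit $m\to0$ of (19) exists because $\sigma/(s-M^2)^2$ remains bounded near threshold.

### 2. Unstable axion

First use an auxiliary scheme in which the photon mass and residue are fixed on shell and all other subtractions are minimal. Call the resulting two-loop term $\bar P_2$. It is built from self-energy graphs at $s\le M^2$, below every threshold. Its Fourier integral converges exponentially for $r>0$ once the contour is tilted. Hence $\bar P_2$ is analytic in $m^2$ near the whole positive axis, and real on that axis.

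For $m<2M$, the change to our scheme gives

$$
P_2=\bar P_2+z_1P_1+z_2\frac{\partial P_1}{\partial m^2}+z_3\,(P_1''-2MP_1'), \tag{A1}
$$

where the $z_i(m^2)$ are finite one-loop renormalization constants. They become complex when continued past $m^2=4M^2$. Because they enter linearly, taking the real part of (A1) is the same as imposing the renormalization conditions on real parts.

It remains to show that the cut formula can itself be continued. Write (19) and (21) as integrals over real three-momenta in the rest frame of $p$. Give $m^2$ a small negative imaginary part, with $\operatorname{Re}m^2>M^2$.

The denominators $s-M^2$, $M^2-l^2$, $s_i-M^2$ and $s_i-m^2$ then either acquire a nonzero imaginary part or remain positive. The last denominator factorizes as

$$
s'-s=(\kappa'^2-\kappa^2)(W+W')\left[\frac1{E+E'}+\frac1{\omega+\omega'}\right],
$$

so the principal value remains one in the real variable $\kappa'$. The cut formula is therefore analytic in this region. It agrees with (A1) for $M<m<2M$, and hence throughout the region.

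## Appendix B: Mathematical details

### 1. The two-axion cut at $m=0$

Set $M=1$ and define

$$
y=s_1,\qquad u=y-1,\qquad v=s_2-1,\qquad h=x-y,\qquad t=s_3=h-v.
$$

The integration region is $1\le y\le x$ and $h/y\le v\le h$.

In the rest frame of $k_2+k_3$, the angular average of $(a_1\cdot b_1)^2$ is $a_1^2b_1^2/3$. Here $a_1^2=-h^2/4$ and $b_1^2=-u^2/4$. The two diagonal terms of (16) have equal integrals and together contribute $\int dy\,h^3u/6y$.

By (15), the interference term is

$$
\frac14\left[uv-t(4+u+v)+\frac{t^2(2x+2-t)}{uv}\right].
$$

Integrating it over $v$ and adding the diagonal terms gives

$$
\rho_{\gamma\theta\theta}=\frac1{144x(x-1)^2}\int_1^xdy\,h^2\left[h\left(3-\frac{11}y+\frac2{y^2}\right)-24+\frac{6(x+y+2)\ln y}{y-1}\right].
$$

The only non-elementary integral is $\int_1^xdy\,\ln y/(y-1)=-\operatorname{Li}_2(1-x)$, and (24) follows. Its large-$x$ limit agrees with the value $s/192$ found separately in Section VI A4.

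### 2. The three-photon threshold

Set $M=1$, $y_i=\nu_i-1$ and $Y=\sum_iy_i=(s-9)/2$. To second order in the $y_i$, Eq. (15) gives

$$
4a_1^2b_1^2=8y_1(4Y-6y_1),
$$

$$
-(a_1\cdot b_2)(a_2\cdot b_1)-(a_1\cdot a_2)(b_1\cdot b_2)=16y_1y_2+8y_3^2-2Y^2.
$$

Summing over the photons, we find

$$
S_{\gamma\gamma\gamma}\simeq\frac{36Y^2-48\sum_iy_i^2}{(m^2-4)^2}.
$$

The integration region becomes the disk $\sum_iy_i^2\le Y^2/2$, for which $\int ds_1ds_2=2\pi Y^2/(3\sqrt3)$. The average of $\sum_iy_i^2$ on this disk is $5Y^2/12$. Using $Y\simeq3(W-3)$ and restoring $M$, we obtain

$$
\rho_{\gamma\gamma\gamma}\simeq\frac{\pi M^2(W-3M)^4}{12\sqrt3\,(m^2-4M^2)^2}.
$$

Inserting this in (21), with $ds\simeq6M\,dW$, gives (27).

### 3. Two checks

**Normalization of the three-photon cut.** For $M=0$, consider the contact interaction

$$
\lambda_1(F^2)^2+\lambda_2(F\tilde F)^2=(\lambda_1-\lambda_2)\left[(F_+^2)^2+(F_-^2)^2\right]+2(\lambda_1+\lambda_2)F_+^2F_-^2,
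$$

where $F_\pm$ are the self-dual and anti-self-dual parts. The first term produces three equal helicities and the second produces mixed helicities. A heavy axion corresponds to $\lambda_1=0$ and $\lambda_2=g^2/32m^2$.

An axion couples only to photon pairs of equal helicity. Mixed helicities therefore carry half of the diagonal terms of (28) and none of the interference. The mixed and equal helicity rates are then in the ratio $\frac1{20}:(\frac1{20}+\frac1{30})=3:5$. Our low-energy density thus implies

$$
\pi s^2\rho=\frac{\left[3(\lambda_1+\lambda_2)^2+5(\lambda_1-\lambda_2)^2\right]s^5}{2160\pi^3}.
$$

The Euler–Heisenberg values are $\lambda_1=\alpha_{\rm em}^2/90m_e^4$ and $\lambda_2=7\lambda_1/4$. They give $17\alpha_{\rm em}^4s^5/(11664000\,\pi^3m_e^8)$. This equals $\sqrt s$ times the known three-photon width of a light dark photon of mass $\sqrt s$ and unit mixing [13].

**Relative normalization of the cuts.** Take $M=0$ and $m=1$. The point $s=2$ is not a threshold, so $\rho_2$ cannot jump there, although two of its terms do.

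Near $s=2$, Eq. (13) gives $\operatorname{Re}\sigma\simeq\frac14\ln|2-s|$. The principal value in (19) turns this into a jump of $\pi^2/4$. Since $\rho_1(2)=1/48$, the two-particle term jumps by $+\pi^2/96$.

Each interference term of (28) contains the integral

$$
I(s)=\int\frac{ds_1ds_2}{(s_1-1+i0)(s_2-1+i0)},\qquad I'(s)=-\frac{2\ln(1-s-i0)}{2-s-i0}.
$$

Thus $\operatorname{Re}I$ jumps by $-2\pi^2$ at $s=2$. By (18), the three-photon term jumps by $\frac1{144}\cdot\frac34\cdot(-2\pi^2)=-\pi^2/96$. The two jumps cancel.
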